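\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lefschetz classes and fibers of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huh and Wang showed that Poincar\'e duality can fail for the algebra generated by the divisor classes of a smooth complex projective variety. We give a short proof based on a single large fiber of a morphism, and obtain examples with Picard number $2$ in every dimension at least $5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ over $\mathbb{C}$. Write $L^k(X)$ for the subspace of $H^{2k}(X,\mathbb{Q})$ spanned by products of $k$ divisor classes. These subspaces form the \emph{Lefschetz algebra}
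\[
L^*(X)=\bigoplus_{k=0}^d L^k(X).
\]
If either the hard Lefschetz theorem or Poincar\'e duality holds in this algebra, then $L^k(X)$ and $L^{d-k}(X)$ have the same dimension for every $k$.

Poincar\'e duality for $L^*(X)$ is a hypothesis in Kaveh's work on spherical varieties \cite[Theorem 4.1]{Kaveh}, and more recently in a construction of stability conditions \cite{GRRZ}. Kaveh remarked that he knew of no variety for which it fails. Huh and Wang showed that such varieties exist \cite[Theorem 1]{HW}.

\begin{theorem}[Huh--Wang]\label{main}
For some smooth complex projective variety $X$ of dimension $d$,
\[
\dim L^2(X) \neq \dim L^{d-2}(X).
\]
\end{theorem}

The simplest proofs known to us are the three in \cite[Section 3]{HW}. Two of them compute in the cohomology ring of a blowup, of $\mathbb{P}^5$ along a surface and of $\mathbb{P}^3\times\mathbb{P}^3$ along a threefold. The third uses Schubert calculus on a partial flag variety. The subject is also treated in the thesis \cite{Schimpf}, whose full text we have not been able to consult.

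Our example is the sixfold of pairs $(p,\Lambda)$, where $\Lambda$ is a plane through a fixed point $o\in\mathbb{P}^4$ and $p$ is a point of $\Lambda$. We use two facts about it:
\begin{enumerate}\itemsep 3pt
\item its Picard number is $2$, and
\item it maps onto $\mathbb{P}^4$, and the fiber over $o$ has codimension $2$.
\end{enumerate}
The first gives $\dim L^2\le 3$, and the second gives $\dim L^{4}\ge 4$. We need no description of the cohomology ring, and we do not need the value of any nonzero intersection number. The whole proof of Theorem \ref{main} consists of Propositions \ref{criterion} and \ref{six}.

Varying the ambient space and taking hyperplane sections gives the following.

\begin{theorem}\label{all}
For every $d\ge 5$, some smooth complex projective variety $X$ of dimension $d$ and Picard number $2$ satisfies
\[
\dim L^2(X) < \dim L^{d-2}(X).
\]
\end{theorem}

Neither the dimension $5$ nor the Picard number $2$ can be lowered \cite[Section 2]{HW}. The cases $d=5$ and $d=8$ were obtained in \cite[Sections 3.1 and 3.3]{HW}.

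From those two examples we borrow the plan of finding four independent classes on a variety with Picard number $2$. The $8$-dimensional one is, like ours, a $\mathbb{P}^2$-bundle over a Grassmannian. That large fibers obstruct Lefschetz properties is also a familiar idea, notably from the work of de Cataldo and Migliorini on semismall maps \cite{dCM}. What we add is the use of such a fiber to separate the four classes. No result of these papers is used in the proofs.

Section \ref{fibers} gives the criterion, and Section \ref{examples} gives the examples.

\section{Lefschetz algebras and large fibers}\label{fibers}

Let $X$ be a smooth complex projective variety of dimension $d$ and Picard number $2$, and let
\[
f:X\longrightarrow \mathbb{P}^n, \qquad 3\le n\le d-2,
\]
be a surjective morphism. We write $x$ for the class of a very ample divisor on $X$, and $y$ for the pullback under $f$ of the hyperplane class.

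\begin{proposition}\label{criterion}
If $f$ maps a $(d-2)$-dimensional subvariety $F\subseteq X$ to a point, then
\[
\dim L^2(X)\le 3 \quad\text{and}\quad \dim L^{d-2}(X)\ge 4.
\]
\end{proposition}

\begin{proof}
The first inequality holds because $L^2(X)$ is a quotient of $\operatorname{Sym}^2L^1(X)\simeq\mathbb{Q}^3$.

For the second, put $m=d-n\ge 2$. The class $y^n$ is that of a general fiber of $f$, which is nonempty of dimension $m$. Since $x$ is ample, we have
\[
y^{n+1}=0, \qquad x^my^n\neq 0, \qquad y|_F=0, \qquad x^{d-2}|_F\neq 0.
\]
Consider a linear relation in $L^{d-2}(X)$ of the form
\[
a_0\,x^{d-2}+a_1\,x^my^{n-2}+a_2\,x^{m-1}y^{n-1}+a_3\,x^{m-2}y^n=0.
\]
As $n\ge 3$, the last three terms are multiples of $y$, so restriction to $F$ gives $a_0=0$. Multiplication by $y^2$ now gives $a_1=0$, then multiplication by $xy$ gives $a_2=0$, and finally multiplication by $x^2$ gives $a_3=0$. Thus the four monomials are linearly independent.
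\end{proof}

\section{Varieties with a large fiber}\label{examples}

\subsection{An example in dimension $6$}\label{sectionsix}

Fix a point $o\in\mathbb{P}^4$. The planes in $\mathbb{P}^4$ through $o$ form a $4$-dimensional Grassmannian $G\simeq\operatorname{Gr}(2,\mathbb{C}^4)$. Let
\[
X=\big\{(p,\Lambda)\in\mathbb{P}^4\times G \mid p\in\Lambda\big\},
\]
and let $f:X\to\mathbb{P}^4$ be the first projection.

\begin{proposition}\label{six}
$X$ is a smooth projective sixfold with $\dim L^2(X)\le 3$ and $\dim L^4(X)\ge 4$.
\end{proposition}

\begin{proof}
The second projection makes $X$ the projectivization of a rank $3$ vector bundle on $G$. Since $G$ has Picard number $1$, the variety $X$ is smooth and projective of dimension $6$ and Picard number $2$. Every point of $\mathbb{P}^4$ lies on a plane through $o$, so $f$ is surjective. The fiber $f^{-1}(o)=\{o\}\times G$ has dimension $4$, and Proposition \ref{criterion} applies with $d=6$ and $n=4$.
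\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The partial flag variety in \cite{HW} shows that the duality hypothesis in \cite[Theorem 4.1]{Kaveh} can fail for a spherical variety. We do not reprove the statement about that flag variety, but $X$ serves the same purpose. Indeed, view $o$ as the origin of $\mathbb{C}^4\subseteq\mathbb{P}^4$, so that $\operatorname{GL}_4$ acts on $X$. A dense open subset of $X$ consists of the pairs $(v,V)$, where $V\subseteq\mathbb{C}^4$ is a $2$-dimensional subspace and $v\in V$ is nonzero. A Borel subgroup has a dense orbit on the flags $\mathbb{C}v\subseteq V$, and it contains the scalars. It therefore has a dense orbit on $X$, that is, $X$ is spherical.
\end{remark}

For Theorem \ref{all} we use Bertini's theorem and the Lefschetz theorem for Picard groups \cite[Section 3.1]{Lazarsfeld}: if $D$ is a smooth ample divisor on a smooth complex projective variety $Y$ of dimension at least $4$, then $D$ is connected and the restriction $\operatorname{Pic}(Y)\to\operatorname{Pic}(D)$ is an isomorphism.

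\subsection{An example in dimension $5$}

Keep the sixfold $X$, with the classes $x$ and $y$ of Section \ref{fibers}. For each integer $k\ge 0$, the class $x+ky$ is very ample, so it is the class of a smooth divisor $D_k\subseteq X$. The fivefold $D_k$ has Picard number $2$.

\begin{proposition}\label{five}
For some $k$, we have $\dim L^2(D_k)\le 3$ and $\dim L^3(D_k)\ge 4$.
\end{proposition}

\begin{proof}
The first inequality follows from the Picard number.

By the proof of Proposition \ref{criterion}, four of the five monomials of degree $4$ in $x$ and $y$ are linearly independent. Hence, up to scaling, at most one nonzero quartic form in $\mathbb{Q}[s,t]$ vanishes at $(x,y)$. Choose $k$ so that $s+kt$ divides no such form, and write $\iota$ for the inclusion of $D_k$ in $X$. For every nonzero cubic form $g\in\mathbb{Q}[s,t]$, the projection formula gives
\[
\iota_*\iota^*g(x,y)=(x+ky)\,g(x,y)\neq 0.
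\]
Therefore $x^3$, $x^2y$, $xy^2$, $y^3$ restrict to linearly independent elements of $L^3(D_k)$.
\end{proof}

\subsection{Examples in higher dimensions}

For $n\ge 5$, let $f:X_n\to\mathbb{P}^n$ be defined as in Section \ref{sectionsix}, using the planes through a point $o\in\mathbb{P}^n$. Let $Y_n$ be a general hyperplane section of $X_n$ in any projective embedding.

\begin{proposition}\label{higher}
The varieties $X_n$ and $Y_n$ have dimensions $2n-2$ and $2n-3$, and both satisfy the hypotheses of Proposition \ref{criterion}.
\end{proposition}

\begin{proof}
The variety $X_n$ is the projectivization of a rank $3$ vector bundle on $\operatorname{Gr}(2,\mathbb{C}^n)$, so it is smooth of dimension $2n-2$ and Picard number $2$. As before, $f$ is surjective, and $f^{-1}(o)\simeq\operatorname{Gr}(2,\mathbb{C}^n)$ has codimension $2$.

The section $Y_n$ is smooth with Picard number $2$. Every fiber of $f$ has dimension at least $n-2>0$ and therefore meets $Y_n$, so $Y_n$ maps onto $\mathbb{P}^n$. The intersection $Y_n\cap f^{-1}(o)$ has codimension $2$ in $Y_n$. Finally, the condition $3\le n\le d-2$ holds for both varieties because $n\le 2n-5$.
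\end{proof}

Propositions \ref{six}, \ref{five}, and \ref{higher} cover $d=6$, $d=5$, and $d\ge 7$ respectively, and Theorem \ref{all} follows.

\end{document}
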